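# Sharp lower-tail asymptotics for the range of once-reinforced random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** For once-reinforced random walk on $\mathbb Z^d$, $d\ge2$, with any reinforcement parameter, we prove
$$\log\mathbb P(|R_n|\le m)\sim-\kappa\,\omega^{2/d}\,n\,m^{-2/d}\qquad\text{for }1\ll m\ll (n/\log n)^{d/(d+1)} .$$
The constant is the same as for simple random walk. The upper bound holds for all $1\ll m\ll n^{d/(d+1)}$, that is, up to the conjectured typical range of the strongly reinforced walk. The underlying estimates are non-asymptotic, with errors of surface order up to a logarithmic factor. We also show that the conditioned range is asymptotically a Euclidean ball.

## 1. Introduction and results

Fix $d\ge2$ and $\beta>0$. Once-reinforced random walk $(X_n)$, introduced by Davis [7], starts at $0\in\mathbb Z^d$. Let $E_n$ be the set of undirected edges crossed in the first $n$ steps, and let $R_n=\{X_0,\dots,X_n\}$. The next step crosses an edge at $X_n$ with probability proportional to $\beta$ if the edge is in $E_n$, and to $1$ otherwise. The parameter of [5] is $a=1/\beta$.

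Let $\omega$ be the volume of the unit ball and $\lambda$ the principal Dirichlet eigenvalue of $-\Delta$ on it. Put
$$\kappa=\frac{\lambda}{2d},\qquad b=\max(1,\beta),\qquad p=\begin{cases}3/2,&d=2,\\ 1,&d\ge3.\end{cases}$$
We write $B(x,r)$ for an open Euclidean ball. Constants $c,C>0$ depend only on $d$ and may change from line to line.

### Previous results

Collevecchio and Tarrès [5, Theorem 1.1] proved
$$\mathbb P\big(|R_n|\le \xi n^{d/(d+2)}\big)\le\exp\{-(\nu+o(1))n^{d/(d+2)}\}.$$
Their rate $\nu$ is affine in $\xi$, is positive only for small $\xi$, and degenerates as $\beta\to\infty$.

The best previous bound for general $\beta\ge1$ is due to Bou-Rabee and Peres [4, Theorem 1.2]. For $n\ge C\beta$,
$$\mathbb P\big(|R_n|<c(n/\beta)^{d/(d+1)}\big)\le\exp\{-c(n/\beta)^{(d-1)/(d+1)}\}.$$
More generally, their proof bounds $\mathbb P(|R_n|\le r^d)$ by $\exp\{-cn/(\beta r^2)\}$ when $n\ge C\beta r^{d+1}$. Neither work identifies the true rate.

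For $d\ge6$ and weak reinforcement, Elboim and Kozma [10] proved transience and an invariance principle. For simple random walk, the exact rate at scale $n^{d/(d+2)}$ goes back to Donsker and Varadhan [9]. The shape of its penalised range is studied in [1, 2, 8].

### New results

**Theorem 1.** For all $\beta>0$, $n\ge1$ and $r\ge Cb$, write
$$\log\mathbb P\big(|R_n|\le\omega r^d\big)=-\frac{\kappa n}{r^2}+\mathrm{Err}.$$
Then
$$\mathrm{Err}\le Cb\Big[\frac n{r^3}+r^{d-1}\log^p\Big(2+\frac{n}{br^{d+1}}\Big)\Big],\tag{1}$$
$$\mathrm{Err}\ge -Cb\Big[\frac n{r^3}+r^{d-1}\log\Big(r+\frac1\beta\Big)\Big].\tag{2}$$
If moreover $\beta\ge C$, then
$$\mathrm{Err}\ge c\beta\,\frac n{r^3}-C\beta r^{d-1}\log r.\tag{3}$$

Thus reinforcement does not affect the leading term. By (1) and (3), for large $\beta$ and $n\gg r^{d+2}\log^pr$, the second term has exact order $\beta n/r^3$.

**Corollary 2.** Fix $\beta>0$.

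(a) If $m\to\infty$ and $m=o(n^{d/(d+1)})$, then
$$\limsup_{n\to\infty}\frac{m^{2/d}}n\log\mathbb P(|R_n|\le m)\le-\kappa\omega^{2/d}.$$
If also $m=o((n/\log n)^{d/(d+1)})$, the limit exists and equals $-\kappa\omega^{2/d}$.

(b) For every $\xi>0$,
$$\log\mathbb P\big(|R_n|\le\xi n^{\frac d{d+2}}\big)=-\kappa(\omega/\xi)^{2/d}\,n^{\frac d{d+2}}+O\big(n^{\frac{d-1}{d+2}}\log^pn\big).$$

(c) For every $\zeta>0$,
$$\log\mathbb E\,e^{-\zeta|R_n|}=-n^{\frac d{d+2}}\min_{\xi>0}\big\{\zeta\xi+\kappa(\omega/\xi)^{2/d}\big\}+O\big(n^{\frac{d-1}{d+2}}\log^pn\big).$$

Part (b) is the sharp form of [5, Theorem 1.1]. At the scale of [4], for $\beta\ge1$ and $n\ge C\beta^{d+2}$, Theorem 1 gives
$$-C\beta\,(n/\beta)^{\frac{d-1}{d+1}}\log n\;\le\;\log\mathbb P\big(|R_n|\le c(n/\beta)^{\frac d{d+1}}\big)\;\le\;-c\beta\,(n/\beta)^{\frac{d-1}{d+1}}.$$
This improves the rate in [4] by a factor $\beta$, and the improved rate is optimal up to a factor $\log n$.

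**Theorem 3 (shape).** For all $\beta>0$, $n\ge1$, $\delta\in(0,1)$ and $r\ge Cb\delta^{-6}$,
$$\log\mathbb P\Big(|R_n|\le\omega r^d,\ \sup_{x\in\mathbb R^d}|R_n\cap B(x,r)|\le(1-\delta)\omega r^d\Big)\le-(1+c\delta^4)\frac{\kappa n}{r^2}+Cb\delta^{-3}r^{d-1}.\tag{4}$$
Consequently, suppose $\beta$ is fixed, $r\to\infty$ and $r^{d+1}\log r=o(n)$. Then, conditionally on $|R_n|\le\omega r^d$,
$$r^{-d}\inf_x\big|R_n\,\triangle\,(B(x,r)\cap\mathbb Z^d)\big|\to0\quad\text{in probability}.$$

We do not prove the conjectured upper bound on the typical range. For $m$ between $(n/\log n)^{d/(d+1)}$ and $n^{d/(d+1)}$, our two bounds differ by up to a logarithmic factor.

### Method

Bou-Rabee and Peres follow the mean exit time from the growing range. They control its jumps through the increments of its sum, Cauchy–Schwarz, and a packing argument. We use this scheme with the exit time replaced by a resolvent evaluated almost at the edge of the spectrum.

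Three further ingredients make this possible:

- an exact transfer of multiplicative martingales from simple random walk (Section 2);
- an enlargement of the range that keeps these martingales positive (Sections 3–4);
- a Faber–Krahn inequality for edge sets, with the sharp constant (Section 5).

## 2. Transferring martingales

**Lemma 4.** Let $g(y)\ge0$, for $y\sim X_k$, be determined by $X_0,\dots,X_k$ and have average $1$. Suppose $|g(y)-1|\le1/(2b)$ whenever $\{X_k,y\}\notin E_k$. Put
$$\hat g(y)=\begin{cases}g(y),&\{X_k,y\}\in E_k,\\ 1+\beta(g(y)-1),&\{X_k,y\}\notin E_k.\end{cases}$$
Then $\hat g\ge0$ and $\mathbb E[\hat g(X_{k+1})\mid X_0,\dots,X_k]=1$. On uncrossed edges,
$$|\log(\hat g/g)|\le2b|g-1|\le1.\tag{5}$$

*Proof.* For either kind of edge, the weight of the edge times $\hat g-1$ equals $\beta(g-1)$. These numbers sum to zero, so $\hat g$ has conditional mean $1$. On an uncrossed edge, $g,\hat g\ge\frac12$ and $|\hat g-g|=|\beta-1||g-1|\le b|g-1|$. This gives (5). ∎

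## 3. A potential attached to an edge set

Let $P$ be the transition operator of simple random walk. For a finite edge set $F$, let $V(F)$ be its set of endpoints. Let $\partial F$ be the set of all vertices of $\mathbb Z^d$ incident to an edge not in $F$. Define
$$P_Ff(x)=\frac1{2d}\sum_{y:\,xy\in F}f(y),\qquad \mu(F)=1-\|P_F\|_{\ell^2\to\ell^2}.$$

Fix $\alpha>0$ and put $z=1+\alpha$. Call $F$ *subcritical* if $\mu(F)>\alpha$. In that case $1-z\|P_F\|\ge\mu(F)-\alpha>0$, and we define
$$u_F=\alpha\sum_{k\ge0}z^kP_F^k\mathbf 1,\qquad h_F=1+u_F,\qquad W(F)=\alpha\sum_x(u_F(x)-\alpha).$$
Then $u_F=\alpha+zP_Fu_F\ge\alpha$, with equality off $V(F)$. Both $u_F$ and $W(F)$ increase with $F$. Also
$$W(F)\le\alpha^2\big\langle\mathbf 1_{V(F)},(I-zP_F)^{-1}\mathbf 1_{V(F)}\big\rangle\le\frac{2\alpha^2|F|}{\mu(F)-\alpha}.\tag{6}$$

For $y\sim x$ set
$$g_F(x,y)=\begin{cases}z\,h_F(y)/h_F(x),&xy\in F,\\ z/h_F(x),&xy\notin F.\end{cases}$$
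Since $h_F=z(1+P_Fu_F)$, the numbers $g_F(x,\cdot)$ have average $1$.

The next lemma is a resolvent analogue of the vertex-insertion identity in [4, Section 2]. Below, $\operatorname{dist}$ is graph distance.

**Lemma 5.** Let $F\subset F'$ be subcritical and put $D=W(F')-W(F)$.

(a) If $xy\in F'\setminus F$, then $u_F(x)^2+u_F(y)^2\le4d^2D$.

(b) For every vertex $y$,
$$\log\frac{h_{F'}(y)}{h_F(y)}\le C\sqrt{\ell D},$$
where $\ell=1$ if $d\ge3$, and $\ell=\log(e+\operatorname{dist}(y,\partial F'))$ if $d=2$.

*Proof.* Write $u,h$ and $u',h'$ for the functions attached to $F$ and $F'$. Put $v=u'-u\ge0$ and $\mathcal L=I-zP_{F'}$. Then $v$ has finite support, $\mathcal Lu'=\alpha$, and $\mathcal Lv=z(P_{F'}-P_F)u\ge0$. By symmetry of $\mathcal L$,
$$D=\langle\mathcal Lu',v\rangle=\langle u',\mathcal Lv\rangle=\frac z{2d}\sum_{xy\in F'\setminus F}\big(u'(x)u(y)+u'(y)u(x)\big).$$
For $xy\in F'$ we have $u'(x)\ge u'(y)/(2d)\ge u(y)/(2d)$, and likewise with $x,y$ exchanged. This proves (a).

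Since $v\le u'$ and $\mathcal Lv\ge0$, we also have $\langle v,\mathcal Lv\rangle\le D$. Let $k(x)$ be the number of edges at $x$ that are not in $F'$, so that $\mathcal Lh'=zk/(2d)$. Expanding the squares gives the ground-state identity
$$\frac{2d}z\langle v,\mathcal Lv\rangle=\sum_{xy\in F'}h'(x)h'(y)\Big(\frac{v(x)}{h'(x)}-\frac{v(y)}{h'(y)}\Big)^2+\sum_xk(x)\frac{v(x)^2}{h'(x)}.$$
Put $f=\log(h'/h)$. The term of the edge $xy$ equals $4h(x)h(y)\sinh^2\frac{f(x)-f(y)}2$, and $v^2/h'=4h\sinh^2(f/2)$. As $h\ge1$, we obtain
$$\sum_{xy\in F'}(f(x)-f(y))^2+\sum_xk(x)f(x)^2\le2dD.$$
Hence $f^2\le2dD$ on $\partial F'$. Moreover, the Dirichlet energy of $f$, summed over all edges of $\mathbb Z^d$, is at most $4dD$.

For $d\ge3$, transience bounds $f(y)^2$ by a constant times this energy, because $f$ has finite support. For $d=2$, let $w\in\partial F'$ be nearest to $y$. Then $(f(y)-f(w))^2$ is at most the energy times the effective resistance between $y$ and $w$ in $\mathbb Z^2$, and this resistance is at most $C\ell$. ∎

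Put $\eta=1/(8db)$. Call a subcritical set $F$ *stable* if $u_F\le\eta$ on $\partial F$.

**Lemma 6.** If $\alpha\le\eta$ and $F$ is stable, then $|g_F(x,y)-1|\le1/(2b)$ for all $x\sim y$.

*Proof.* We drop the subscript $F$. If $xy\notin F$, then $x\in\partial F$ and
$$|g(x,y)-1|=\frac{u(x)-\alpha}{h(x)}\le u(x)\le\eta.\tag{7}$$

Now let $x\in\partial F$ and $y\sim x$. If $xy\notin F$, then $u(y)\le\eta$. If $xy\in F$, then $u(y)\le2d\,u(x)\le2d\eta$. So across any edge meeting $\partial F$, the ratio of the values of $h$ is at most $1+2d\eta$.

Fix a unit lattice vector $\mathbf e$ and consider $x\mapsto h(x+\mathbf e)/h(x)$. Off $\partial F$ we have $h=zPh$. Thus, at each of the finitely many $x$ with $x,x+\mathbf e\notin\partial F$, this function is an average, with positive weights, of its values at the neighbours of $x$. By the maximum principle it is at most $1+2d\eta$ everywhere. For $xy\in F$ we conclude that
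$$1-\frac1{4b}\le g(x,y)\le(1+\eta)(1+2d\eta)\le1+\frac1{2b}.\qquad∎$$

## 4. From a spectral bound to a probability bound

**Proposition 7.** Let $M,\alpha>0$ and $\gamma,\varepsilon\in(0,1]$ satisfy
$$\varepsilon M\ge2,\qquad\varepsilon\ge64d^2\,b\sqrt{\alpha/\gamma}.\tag{8}$$
Let $\mathcal E$ be a nonempty family of edge sets of size at most $M$, closed under taking subsets. Suppose that
$$\mu(F)\ge\alpha+\gamma\alpha\Big(1+\varepsilon-\frac{|E|}M\Big)\quad\text{whenever }E\in\mathcal E,\ E\subset F,\ |F\setminus E|\le\varepsilon M.\tag{9}$$
Then, for every $n$,
$$\log\mathbb P(E_n\in\mathcal E)\le-n\log(1+\alpha)+CbM\sqrt{\alpha/\gamma}\,\log^p(2/\varepsilon).$$

*Proof.* Put
$$A=\frac{4\alpha M}\gamma,\qquad t_j=1+\varepsilon-\frac jM,\qquad K=\Big(\frac{2d}\eta\Big)^2\frac A\varepsilon.$$
By (6), every $F$ as in (9) is subcritical and satisfies
$$W(F)\le A/t_{|E|}\le A/\varepsilon.\tag{10}$$
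Condition (8) implies $\alpha\le\eta$, $K+1\le\varepsilon M$ and $K\le Cb\sqrt{AM}$.

**Step 1: enlarging the range.** For as long as $E_k\in\mathcal E$, we construct increasing stable sets $F_k\supset E_k$, adapted to the walk. Start with $F_0=\varnothing$. If step $k+1$ crosses an edge of $F_k$, put $F_{k+1}=F_k$.

Otherwise, first add the crossed edge. Then, while some edge outside the current set $F$ has an endpoint where $u_F>\eta$, add the first such edge in a fixed order. Call these further edges *auxiliary*, and let $F_{k+1}$ be the final set.

We claim that every set encountered is subcritical and that at most $K$ auxiliary edges are ever added. Suppose this holds before some addition. After it, $|F\setminus E_{k+1}|\le K+1\le\varepsilon M$, so $F$ is subcritical and (10) applies. By Lemma 5(a), each auxiliary edge has increased $W$ by at least $(\eta/2d)^2$. Their number is therefore still at most $K$. This proves the claim, and shows that the procedure terminates.

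**Step 2: the martingale.** At time $k$, apply Lemma 4 with $g=g_{F_k}(X_k,\cdot)$ if $E_k\in\mathcal E$, and with $g\equiv1$ otherwise. Lemma 6 verifies its hypothesis. The product $Z_n=\prod_{k<n}\hat g_k(X_{k+1})$ is nonnegative and has mean $1$.

Work on the event $\{E_n\in\mathcal E\}$, on which $E_k\in\mathcal E$ for all $k\le n$. Consider the step from $x=X_k$ to $y=X_{k+1}$. We have
$$\hat g_k(y)\ge z\,\frac{h_{F_{k+1}}(y)}{h_{F_k}(x)}\,e^{-\chi_k},$$
with the following losses $\chi_k$.

1. If $xy\in E_k$, take $\chi_k=0$.
2. If $xy\in F_k\setminus E_k$, take $\chi_k=1$, by (5). The edge is auxiliary, so this case occurs at most $K$ times.
3. If $xy\notin F_k$, then by (5) and (7) we may take
$$\chi_k=2b\,u_{F_k}(x)+u_{F_k}(y)+\log\frac{h_{F_{k+1}}(y)}{h_{F_k}(y)}.$$

Label each step of the third kind by $j=|E_{k+1}|\le M$. These labels are distinct. Write
$$y_j=y,\qquad L_j=\operatorname{dist}(y,\partial F_{k+1}),\qquad D_j=W(F_{k+1})-W(F_k).$$
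Let $\ell_j=1$ if $d\ge3$, and $\ell_j=\log(e+L_j)$ if $d=2$. By Lemma 5, the loss at this step is at most $Cb\sqrt{\ell_jD_j}$. The ratios of $h$ telescope, and $h_{F_n}\ge z=h_{F_0}$. Hence
$$\log Z_n\ge n\log z-K-Cb\sum_j\sqrt{\ell_jD_j}.\tag{11}$$

**Step 3: summing the losses.** For integers $0\le i\le\log_2(2/\varepsilon)$, let $I_i$ be the set of labels with $2^{-i}<t_j\le2^{1-i}$. These sets cover all labels. Since $\varepsilon M\ge2$, we have $|I_i|\le2^{1-i}M$. Applying (10) at the last label in $I_i$ gives $\sum_{j\in I_i}D_j\le2^iA$.

We claim that
$$\sum_{j\in I_i}\ell_j\le C\,2^{-i}M\,(i+1)^{2p-2}.\tag{12}$$
This is clear for $d\ge3$. For $d=2$ we use the packing argument of [4]. If $j<j'$, then just after step $j$ the vertex $y_{j'}$ is still incident to a missing edge. Hence $\operatorname{dist}(y_j,y_{j'})\ge L_j$.

So for $L\ge1$, the open graph balls of radius $L/2$ about the $y_j$ with $L_j\ge L$ are disjoint. They lie in $\mathbb Z^2\setminus\partial F_n$, which has at most $|F_n|/2\le M$ points. Thus at most $CM/L^2$ labels have $L_j\ge L$, and the $s$-th largest $L_j$ is at most $C\sqrt{M/s}$. Summing $\log(e+C\sqrt{M/s})$ over $s\le2^{1-i}M$ proves (12).

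Cauchy–Schwarz within each $I_i$ now gives
$$\sum_j\sqrt{\ell_jD_j}\le C\sqrt{AM}\sum_i(i+1)^{p-1}\le C\sqrt{AM}\,\log^p(2/\varepsilon).$$
Insert this in (11) and apply Markov's inequality to $Z_n$. ∎

## 5. A Faber–Krahn inequality for edge sets

Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_{d/2-1}$, so that $\lambda=j_1^2$. The radial eigenfunction of the unit ball is
$$\Phi(t)=\prod_{k\ge1}\big(1-\lambda t^2/j_k^2\big).$$
The function $x\mapsto\Phi(|x|)$ is smooth and solves $\Delta\Phi=-\lambda\Phi$ on $\mathbb R^d$. On $(0,1]$ we have $\Phi'<0$, and $\Phi$ has a simple zero at $1$. By the product formula, $q_0=-\Phi'/\Phi$ is increasing on $[0,1)$ and satisfies $2t\le q_0(t)\le C/(1-t)$. The eigenvalue equation reads
$$q_0'+\frac{d-1}t\,q_0=\lambda+q_0^2.\tag{13}$$

We use the quantitative isoperimetric inequality of Fusco, Maggi and Pratelli [11]. If $U\subset\mathbb R^d$ is Borel and $\operatorname{vol}U=\omega a^d\in(0,\infty)$, then
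$$\operatorname{Per}U\ge d\omega a^{d-1}\Big[1+c\Big(\inf_x\frac{\operatorname{vol}(U\triangle B(x,a))}{\operatorname{vol}U}\Big)^2\Big].\tag{14}$$

Part (a) of the next lemma is a form of the Bossel–Daners inequality [3, 6], proved by a variant of their level-set method. The truncation in part (b) follows an idea of Hansen and Nadirashvili [12].

**Lemma 8.** Fix $\sigma=\sigma(d)>0$. Let $\Omega$ be a finite union of closed unit lattice cubes, and let $v\ge0$ be Lipschitz on $\Omega$. Put
$$Q(v)=\int_\Omega|\nabla v|^2+\sigma\int_{\partial\Omega}v^2.$$

(a) If $\operatorname{vol}\{v>0\}\le\omega\rho^d$, then $Q(v)\ge\lambda(\rho+C)^{-2}\int_\Omega v^2$.

(b) Let $\rho\ge1$ and $\delta\in(0,1)$. Suppose that $\operatorname{vol}\Omega\le\omega\rho^d$ and $\operatorname{vol}(\Omega\cap B(x,\rho))\le(1-\delta)\omega\rho^d$ for all $x$. Then
$$Q(v)\ge\lambda\rho^{-2}(1+c\delta^4-C/\rho)\int_\Omega v^2.$$

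*Proof.* Let $\rho_+=\rho+C$ and $q(t)=\rho_+^{-1}q_0(t/\rho_+)$, with $C$ so large that $q\le\sigma$ on $[0,\rho]$. For $s\ge0$ let $U_s=\{v>s\}$, and define $a(s)\le\rho$ by $\operatorname{vol}U_s=\omega a(s)^d$. Pointwise,
$$|\nabla v|^2\ge2v\,q(a(v))|\nabla v|-v^2q(a(v))^2,\qquad\sigma v^2\ge\int_0^v2s\,q(a(s))\,ds.$$
The boundary of $U_s$ is contained in the union of $\{v=s\}\cap\operatorname{int}\Omega$ and $\{v\ge s\}\cap\partial\Omega$. The coarea formula therefore gives
$$Q(v)\ge\int_0^\infty2s\,q(a(s))\operatorname{Per}U_s\,ds-\int_\Omega v^2q(a(v))^2.$$

Let $v^*$ be the symmetric decreasing rearrangement of $v$, so that $\{v^*>s\}=B(0,a(s))$. By (13),
$$d\omega a^{d-1}q(a)=\int_{B(0,a)}\big(\lambda\rho_+^{-2}+q(|x|)^2\big)\,dx.$$
Hence
$$\int_0^\infty2s\,q(a(s))\,d\omega a(s)^{d-1}\,ds=\int_{B(0,\rho)}(v^*)^2\big(\lambda\rho_+^{-2}+q(|x|)^2\big)\,dx.$$
Since $a(v^*(x))\le|x|$ and $q$ is increasing, equimeasurability gives $\int v^2q(a(v))^2\le\int(v^*)^2q(|x|)^2$. Combining these facts,
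$$Q(v)\ge\frac\lambda{\rho_+^2}\int_\Omega v^2+\int_0^\infty2s\,q(a(s))\big[\operatorname{Per}U_s-d\omega a(s)^{d-1}\big]\,ds.\tag{15}$$
The bracket is nonnegative, which proves (a).

For (b), normalise $\int_\Omega v^2=1$. Let $\rho_1=(1-\frac\delta{2d})\rho$ and $s_1=\inf\{s\ge0:a(s)\le\rho_1\}$. For $s<s_1$ we have $\operatorname{vol}U_s\ge(1-\delta/2)\omega\rho^d$. So at least a fraction $\delta/2$ of $U_s$ lies outside any ball of radius $a(s)$. By (14) and $q(\rho_1)\ge c/\rho$, the last integral in (15) is at least $c\delta^2\rho^{d-2}s_1^2$.

If $s_1(\omega\rho^d)^{1/2}\ge\delta/(4d)$, this proves (b). Otherwise $\|(v-s_1)_+\|_2\ge1-\delta/(4d)$. By right-continuity $a(s_1)\le\rho_1$, so part (a) gives
$$Q(v)\ge Q((v-s_1)_+)\ge\frac{\lambda\,(1-\delta/(4d))^2}{(\rho_1+C)^2}\ge\frac\lambda{\rho^2}\Big(1+c\delta-\frac C\rho\Big).\qquad∎$$

**Proposition 9.** Let $F$ be an edge set with $|F|\le d\omega\rho^d$.

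(a) $\mu(F)\ge\kappa(\rho+C)^{-2}$.

(b) If $\rho\ge1$, $\delta\in(0,1)$, and $|V(F)\cap B(x,\rho)|\le(1-\delta)\omega\rho^d$ for all $x$, then
$$\mu(F)\ge\kappa\rho^{-2}(1+c\delta^4-C/\rho).$$

*Proof.* By Perron–Frobenius there is a finitely supported $f\ge0$ with $\|f\|_2=1$ and $\langle f,P_Ff\rangle=\|P_F\|$. Then
$$\mathcal Q:=2d\,\mu(F)=\sum_{xy\in F}(f(x)-f(y))^2+\sum_{xy\notin F}\big(f(x)^2+f(y)^2\big).$$
For a unit lattice cube $\square$, let $\mathcal Q_\square$ be $2^{1-d}$ times the sum of the terms belonging to its edges. Then $\sum_\square\mathcal Q_\square=\mathcal Q$. Let $N_\square$ be the average of $f^2$ over the corners of $\square$, so that $\sum_\square N_\square=1$.

Call a cube *full* if all its edges lie in $F$, and let $\Omega$ be the union of the full cubes. Assigning to each full cube the $d$ edges at its lowest corner shows that $\operatorname{vol}\Omega\le|F|/d\le\omega\rho^d$. Let $v$ be the multilinear interpolation of $f$, restricted to $\Omega$.

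On a full cube, Jensen's inequality gives $\int_\square|\nabla v|^2\le\mathcal Q_\square$. The mean of $f$ over the corners is $\int_\square v$, and its variance is at most $C\mathcal Q_\square$. Hence $N_\square\le\int_\square v^2+C\mathcal Q_\square$.

In a cube that is not full, each corner is joined, by edges of the cube that lie in $F$, to an endpoint of a missing edge of the cube. Hence $f^2\le C\mathcal Q_\square$ at every corner. Every face of $\partial\Omega$ belongs to such a cube. So for $\sigma(d)$ small enough,
$$Q(v)\le\mathcal Q,\qquad1\le\int_\Omega v^2+C\mathcal Q.\tag{16}$$
With Lemma 8(a) this gives $1\le\mathcal Q\,[(\rho+C)^2/\lambda+C]$, which proves (a).

For (b) we may assume $\rho\ge C/\delta$, since otherwise (b) follows from (a). Counting lowest corners,
$$\operatorname{vol}(\Omega\cap B(x,\rho))\le|V(F)\cap B(x,\rho)|+C\rho^{d-1}\le(1-\delta/2)\omega\rho^d.$$
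Lemma 8(b) gives $Q(v)\ge\Lambda\int_\Omega v^2$ with $\Lambda=\lambda\rho^{-2}(1+c\delta^4-C/\rho)$. We may assume $\Lambda>0$. Then (16) gives $\mathcal Q\ge\Lambda/(1+C\Lambda)\ge\Lambda-C\rho^{-4}$. ∎

## 6. The upper bounds

Put $M=d\omega r^d$. Since $|E_n|\le d|R_n|$, the event $|R_n|\le\omega r^d$ implies $|E_n|\le M$.

**Proof of (1).** Let $C_1$ be a large constant and let $C_1b/r\le\varepsilon\le1/8$. Take $\mathcal E=\{E:|E|\le M\}$. For $E,F$ as in (9), put $t=1+\varepsilon-|E|/M$. Then $|F|\le(1+2\varepsilon-t)M$. By concavity, $(1+2\varepsilon-t)^{1/d}\le1+\varepsilon-t/d$. Since $\varepsilon r\ge C_1$, Proposition 9(a) gives
$$\mu(F)\ge\frac\kappa{r^2}\Big(1+2\varepsilon-\frac td\Big)^{-2}\ge\frac\kappa{r^2}\Big(1-4\varepsilon+\frac{2t}d\Big).$$
Thus (9) holds with $\alpha=(1-4\varepsilon)\kappa/r^2$ and $\gamma=2/d$. Condition (8) holds if $C_1$ is large. By Proposition 7,
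$$\log\mathbb P(|E_n|\le M)\le-\frac{\kappa n}{r^2}+C\varepsilon\frac n{r^2}+Cbr^{d-1}\log^p(2/\varepsilon).$$
For $r\ge8C_1b$, the choice $\varepsilon=\min\{1/8,\ \max(C_1b/r,\ br^{d+1}/n)\}$ gives (1). ∎

**Proof of (4).** Let $\mathcal E$ consist of the sets $E$ with $|E|\le M$ and $|V(E)\cap B(x,r)|\le(1-\delta)\omega r^d$ for all $x$. Put $\varepsilon=c_1\delta^4$ with $c_1$ small, and put $\rho=(1+\varepsilon)r$. For $E,F$ as in (9), we have $|F|\le d\omega\rho^d$ and
$$|V(F)\cap B(x,\rho)|\le(1-\delta+C\varepsilon+C/r)\,\omega r^d\le(1-\delta/2)\,\omega\rho^d.$$
If $c_1$ is small enough and $r\ge Cb\delta^{-6}$, Proposition 9(b) gives $\mu(F)\ge(1+4\varepsilon)\kappa/r^2$. So (9) holds with $\alpha=(1+\varepsilon)\kappa/r^2$ and $\gamma=\varepsilon$. Condition (8) holds because $r\ge Cb\varepsilon^{-3/2}$. Proposition 7 bounds the left side of (4) by
$$-(1+\varepsilon/2)\frac{\kappa n}{r^2}+Cbr^{d-1}\varepsilon^{-1/2}\log^p(2/\varepsilon),$$
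which gives (4). ∎

## 7. The lower bounds

**Proof of (2).** Put $\rho=r-d$, $B=B(0,\rho)\cap\mathbb Z^d$ and $s(x)=\rho-|x|$. Since $\rho+1+\sqrt d/2\le r$, the ball $B(0,\rho+1)$ contains at most $\omega r^d$ lattice points.

**Step 1: a test function.** Let $\psi(x)=\Phi(|x|/\rho)$ and $\varphi=\psi\mathbf 1_B$. On $B$ we have $cs(x)/r\le\varphi(x)\le Cs(x)/r$. At neighbours of $B$ outside $B$ we have $\psi\le0$. Taylor's formula therefore gives
$$P\varphi\ge P\psi\ge(1-\kappa\rho^{-2})\varphi-Cr^{-4}\quad\text{on }B.$$

Let $c_0$ be a small constant. If $s(x)\ge c_0$, the last error is at most $Cr^{-3}\varphi(x)$. If $s(x)<c_0$, then $x$ has a neighbour $y$ with $s(y)\ge1/(2\sqrt d)$, so $P\varphi(x)\ge c/r\ge\varphi(x)$. Hence
$$P\varphi\ge\theta\varphi\ \text{ on }B,\qquad\theta=1-\kappa\rho^{-2}-Cr^{-3}.\tag{17}$$

For $x\in B$ and $y\sim x$, let $g(x,y)=\varphi(y)/P\varphi(x)$. These numbers have average $1$. As $|\nabla\psi|\le C/r$, there is $C_2\ge d$ such that
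$$|g(x,y)-1|\le C_2/s(x)\quad\text{when }s(x)>1.\tag{18}$$

**Step 2: crossing a boundary layer.** Let $S=\{x\in B:s(x)\le2C_2b\}$, and let $\Sigma$ be the sphere of radius $\rho-2C_2b$ about $0$. Let $H$ consist of:

- all edges with an endpoint in $S$;
- all edges of the closed unit lattice cubes that meet $\Sigma$;
- a segment of a coordinate axis joining $0$ to these cubes.

The graph $H$ is connected. Indeed, $\Sigma$ is connected, and from any point of $S$ a path of decreasing norm reaches one of these cubes within $H$. Also $|H|\le Cbr^{d-1}$, and all vertices of $H$ lie in $B(0,\rho+1)$.

Fix a closed walk from $0$ that crosses each edge of $H$ exactly twice, and let $T=2|H|$ be its length. Any prescribed step has conditional probability at least $\min(\beta,1/\beta)/(2d)$, and $\beta\le r$. So the walk begins with this tour with probability at least
$$\exp\{-Cbr^{d-1}\log(r+1/\beta)\}.\tag{19}$$

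**Step 3: confinement.** Condition on the tour. For the next $n$ steps apply Lemma 4 with $g(X_k,\cdot)$, stopping once the walk leaves $B$. The hypothesis holds: every edge at $S$ has been crossed, and (18) applies on $B\setminus S$.

Let $Z$ be the product of the factors $\hat g$. It has conditional mean $1$. It vanishes if the walk leaves $B$, because $\hat g=g=0$ on edges leaving $B$. Otherwise we use $g(x,y)\le\varphi(y)/(\theta\varphi(x))$. Each edge has at most one first crossing, so (5) and (18) give
$$Z\le\theta^{-n}\frac{\varphi(X_{T+n})}{\varphi(0)}\exp\Big\{Cb\sum_{x\in B\setminus S}\frac1{s(x)}\Big\}\le\theta^{-n}\exp\{Cbr^{d-1}\log r\}.$$
So the walk stays in $B$ during these $n$ steps with conditional probability at least $\theta^n\exp\{-Cbr^{d-1}\log r\}$. On that event $|R_n|\le|R_{T+n}|\le\omega r^d$. Together with (19),
$$\log\mathbb P(|R_n|\le\omega r^d)\ge n\log\theta-Cbr^{d-1}\log(r+1/\beta).\tag{20}$$
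Since $\log\theta\ge-\kappa r^{-2}-Cr^{-3}$, this proves (2). ∎

**Proof of (3).** Keep $B$, but take $\psi(x)=\Phi(|x|/\rho')$ and $\varphi=\psi\mathbf 1_B$, where $\rho'=\rho+c_2\beta$. Here $c_2$ is a small constant, and $\beta$ is large enough that $c_2\beta\ge1$. Then $\psi\ge c/r$ on $B$. Taylor's formula gives $P\psi\ge\theta\psi$ on $B$, now with
$$\theta=1-\kappa(\rho')^{-2}-Cr^{-3}.$$
The bound (18) still holds. Delete from $H$ the edges leaving $B$; what remains is connected by the same argument.

At sites with all neighbours in $B$, use the same factors as before. Suppose instead that $x\in B$ has a nonempty set $O$ of neighbours outside $B$. After the tour, and until the walk leaves $B$, the edges from $x$ to $O$ have weight $1$. The other edges at $x$ have weight $\beta$.

Every $y\in O$ has $\psi(y)\le\psi(x)$. The neighbour of $x$ of largest norm lies in $O$ and has $|y|\ge|x|+d^{-1/2}$, so $\psi(x)-\psi(y)\ge c/r$. Also $\psi(x)\le Cc_2\beta/r$. For small $c_2$ it follows that
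$$\beta\sum_{y\in O}\big(\theta\psi(x)-\psi(y)\big)\ge\frac{c\beta}r\ge|O|\,\theta\psi(x).$$
Combined with $P\psi(x)\ge\theta\psi(x)$, this yields
$$\beta\sum_{y\sim x}\varphi(y)\ge\theta\varphi(x)\big(\beta(2d-|O|)+|O|\big).$$
In other words, the conditional mean of $\varphi$ after a step from $x$ is at least $\theta\varphi(x)$.

At such a site, use as factor $\varphi(y)$ divided by this conditional mean. The factor has mean $1$, vanishes outside $B$, and is at most $\varphi(y)/(\theta\varphi(x))$. So (20) holds with the new $\theta$. For $\beta\ge C$ and $r\ge C\beta$ we have $\log\theta\ge-\kappa r^{-2}+c\beta r^{-3}$, which proves (3). ∎

## 8. The asymptotic statements

**Proof of Corollary 2.** Write $m=\omega r^d$ and $x=n/(br^{d+1})$. Divided by $n/r^2$, the errors in (1) and (2) are at most
$$C\Big(\frac br+\frac{\log^p(2+x)}x\Big)\qquad\text{and}\qquad C\Big(\frac br+\frac{\log(r+1/\beta)}x\Big).$$
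This gives (a). Taking $r=(\xi/\omega)^{1/d}n^{1/(d+2)}$ gives (b), uniformly for $\xi$ in compact subsets of $(0,\infty)$.

For (c), put $N=n^{d/(d+2)}$. The lower bound follows from $\mathbb Ee^{-\zeta|R_n|}\ge e^{-\zeta\xi N}\mathbb P(|R_n|\le\xi N)$ at the minimising $\xi$. For the upper bound, use
$$\mathbb Ee^{-\zeta|R_n|}\le\mathbb P(|R_n|\le\xi_0N)+\sum_{\xi_0N<m\le\xi_1N}e^{-\zeta m}\,\mathbb P(|R_n|\le m)+e^{-\zeta\xi_1N}.$$
For $\xi_0$ small and $\xi_1$ large, the first and last terms are negligible. Part (b) bounds each of the $O(N)$ remaining terms. ∎

**End of the proof of Theorem 3.** Fix $\delta$ and subtract the lower bound given by (2) from (4). The event in (4) then has conditional probability at most $\exp\{-(c\delta^4-o(1))n/r^2\}$, which tends to $0$. Off that event, some ball $B(x,r)$ contains more than $(1-\delta)\omega r^d$ of the at most $\omega r^d$ points of $R_n$. The symmetric difference then has at most $2\delta\omega r^d+Cr^{d-1}$ points. ∎
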